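\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sh}{\operatorname{Sh}}

\begin{document}

\title[Optimal shadowing constants]{Optimal shadowing constants for linear operators on Hilbert and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An invertible operator $T$ is known to have the shadowing property exactly when $\lambda I-T$ is surjective for every $\lambda$ on the unit circle. We prove the sharp quantitative form of this criterion. Suppose that the equations $(\lambda I-T)x=z$, $|\lambda|=1$, are solvable with $\|x\|\le M\|z\|$. On an infinite-dimensional Hilbert space, we compute the best bound for the shadowing constant exactly for every $M\ge2$. It is an algebraic function of $M$, asymptotic to $(27/4)^{1/4}M^{3/2}$. On every infinite-dimensional Banach space, we determine the best bound up to absolute factors. It has order $M^{3/2}$ if and only if the space is isomorphic to a Hilbert space, and order $M^2$ if and only if the space has no nontrivial type. We also find the sharp order, jointly in $M$ and $d$, on the Euclidean space $\C^d$.
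\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

The subject of this paper is the accuracy with which the pseudotrajectories of a linear operator can be shadowed. Pituk~\cite{Pit} characterized the shadowing property on Hilbert spaces by a spectral condition. Both sides of his equivalence assert that a certain constant is finite, and we determine the optimal relation between the two constants. Roughly speaking, \emph{if $\lambda I-T$ has right inverses of norm at most $M$ along the unit circle, then errors are amplified by a factor of at most about $1.61\,M^{3/2}$, this factor is optimal, and no infinite-dimensional space other than an isomorph of a Hilbert space admits a bound of this order.} We begin with the notation.

All Banach spaces are complex and nonzero, and $\T$ is the unit circle. We write $L(X)$ for the bounded operators on $X$, $GL(X)$ for the invertible ones, and $r(T)$ for the spectral radius. The dual space is $X'$, the Banach space adjoint is $T'$, and the Hilbert space adjoint is $T^*$. The \emph{right spectrum} $\sigma_r(T)$ and the \emph{surjective spectrum} $\sigma_s(T)$ consist of those $\lambda$ for which $\lambda I-T$ fails to be right invertible and surjective, respectively. They coincide on Hilbert spaces. The notation $a\lesssim b$ means that $a\le Cb$ with an \emph{absolute} constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. By convention, $\inf\emptyset=\infty$.

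\begin{definition}
The \emph{shadowing constant} $\Sh(T)$ of $T\in GL(X)$ is the infimum of all $K>0$ with the following property: whenever $\delta>0$ and $(x_n)_{n\in\Z}$ satisfies $\sup_n\|x_{n+1}-Tx_n\|\le\delta$, there is $x\in X$ such that
\[
\|x_n-T^nx\|\le K\delta\qquad\text{for all }n\in\Z.
\]
\end{definition}

This is the best constant of Lipschitz shadowing~\cite{Pil}. By homogeneity, $T$ has the \emph{shadowing property} if and only if $\Sh(T)<\infty$. The known criteria are as follows.

\begin{theorem}[{Pituk \cite[Theorem~1.7]{Pit}}]\label{thm:pit}
For an invertible operator $T$ on a Hilbert space, $\Sh(T)<\infty$ is equivalent to $\sigma_r(T)\cap\T=\emptyset$.
\end{theorem}

\begin{theorem}[{Dragi\v cevi\'c and Pituk \cite[Theorem~2.2]{DP}}]\label{thm:dp}
For an invertible operator $T$ on a Banach space, $\Sh(T)<\infty$ is equivalent to $\sigma_s(T)\cap\T=\emptyset$.
\end{theorem}

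Applications of Theorem~\ref{thm:dp} are given in~\cite{BB}, and the relation between shadowing and generalized hyperbolicity is studied in~\cite{MNST,Pit2}. The two criteria above are qualitative, and they have the same form in all spaces. To make them quantitative, we attach a number to the spectral condition.

\begin{definition}
For $T\in GL(X)$, let $\mu(T)$ be the infimum of all $M>0$ such that, for all $\lambda\in\T$ and $z\in X$, the equation $(\lambda I-T)x=z$ has a solution with $\|x\|\le M\|z\|$. Put
\[
\Phi_X(M)=\sup\{\,\Sh(T): T\in GL(X),\ \mu(T)\le M\,\},\qquad M>0.
\]
\end{definition}

On a Hilbert space, $\mu(T)$ is the supremum over $\lambda\in\T$ of the least norm of a right inverse of $\lambda I-T$. If $T$ is \emph{hyperbolic}, that is, if its spectrum misses $\T$, then $\mu(T)$ is the maximum of the resolvent norm on $\T$. In general (see Sec.~\ref{sec:prelim}), $\mu(T)<\infty$ if and only if $\sigma_s(T)\cap\T=\emptyset$, and
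\begin{equation}\label{eq:easy}
\mu(T)\le\Sh(T).
\end{equation}
The function $\Phi_X$ is the best possible estimate in the opposite direction. Our first result computes it for Hilbert spaces.

For $M>1$, let $r_1<1<r_2$ be the two positive roots of the equation
\begin{equation}\label{eq:quartic}
(1-r)(1-r^3)=M^{-2},
\end{equation}
and set
\begin{equation}\label{eq:kappa}
\alpha_i=\frac{r_i}{|1-r_i|^3(1+r_i)^2}\quad(i=1,2),
\qquad
\kappa(M)=\sqrt{M^2+\alpha_1+\alpha_2}.
\end{equation}
The function $\kappa$ is continuous. Since $|1-r_i|\sim1/(\sqrt3M)$ as $M\to\infty$, we have
\[
\kappa(M)\sim(27/4)^{1/4}M^{3/2}.
\]

\begin{theorem}\label{thm:hilbert}
Let $X$ be a Hilbert space and $M\ge2$. Every $T\in GL(X)$ with $\mu(T)\le M$ satisfies $\Sh(T)\le\kappa(M)$. If $X$ is infinite-dimensional, then
\[
\Phi_X(M)=\kappa(M).
\]
\end{theorem}

In other spaces, the answer depends on the geometry of the norm. Let $s_N(X)$ be the $X$-valued Sidon constant of $\{0,\dots,N-1\}$, that is, the least number such that
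\[
\sum_{n=0}^{N-1}\|x_n\|\le s_N(X)\max_{\lambda\in\T}\Bigl\|\sum_{n=0}^{N-1}\lambda^nx_n\Bigr\|
\qquad\text{for all }x_0,\dots,x_{N-1}\in X.
\]
It is nondecreasing in $N$, and $1\le s_N(X)\le N$.

\begin{theorem}\label{thm:banach}
For every Banach space $X$ and every $M>0$, we have $\Phi_X(M)\lesssim Ms_{\lceil M\rceil}(X)$. If $X$ is infinite-dimensional, then
\[
\Phi_X(M)\asymp M\,s_{\lceil M\rceil}(X)\qquad\text{for all }M>0.
\]
\end{theorem}

Together with~\eqref{eq:easy}, these results contain Theorems~\ref{thm:pit} and~\ref{thm:dp}, which are not used in the proofs. The lower bound in Theorem~\ref{thm:banach} requires neither a basis nor well-complemented subspaces. Classical results on type and Fourier type now give the following consequence.

\begin{corollary}\label{cor:geom}
Let $X$ be an infinite-dimensional Banach space, and let $M$ range over $[1,\infty)$.
\begin{enumerate}
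\item[(i)] $M^{3/2}\lesssim\Phi_X(M)\lesssim M^2$.
\item[(ii)] $\Phi_X(M)=O(M^{3/2})$ if and only if $X$ is isomorphic to a Hilbert space.
\item[(iii)] If $X$ has Rademacher type $p$ for some $p>1$, then $\Phi_X(M)=O(M^{2-\epsilon})$ for some $\epsilon>0$. Otherwise, $\Phi_X(M)\asymp M^2$.
\item[(iv)] If $X$ is an $L^p$-space, $1\le p\le\infty$, then $\Phi_X(M)\asymp M^{3/2+|1/p-1/2|}$.
\end{enumerate}
\end{corollary}

In finite-dimensional Hilbert spaces, the growth $M^{3/2}$ persists until $M$ reaches the dimension. It becomes linear only when $M$ is exponentially large in the dimension.

\begin{theorem}\label{thm:finite}
For the Euclidean space $\C^d$, $d\ge1$, and all $M\ge1$,
\[
\Phi_{\C^d}(M)\asymp M\min\Bigl\{d,\ \sqrt{d\log(1+M/d)}\Bigr\}.
\]
\end{theorem}

We do not determine the best absolute factors in Theorems~\ref{thm:banach} and~\ref{thm:finite}. For Hilbert spaces and $M<2$, we give only the order $\Phi_X(M)\asymp M$, not the exact value.

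The closest quantitative results concern hyperbolic systems, for which a Green function is supplied by the resolvent. Baskakov~\cite{Bas} estimated the Green function of a hyperbolic semigroup or linear relation in terms of the resolvent. Helffer and Sj\"ostrand~\cite{HS} derived bounds for Hilbert space semigroups from resolvent bounds by optimizing weights. For hyperbolic operators on a Hilbert space, an upper bound of order $M^{3/2}$ follows directly from Parseval's identity on circles close to $\T$. The content of Theorem~\ref{thm:hilbert} is the exact bound and its validity without hyperbolicity. The bound of order $Md$ in Theorem~\ref{thm:finite}, and the use of Hankel operators to prove it, go back to Boyd and Doyle~\cite{BD}. A related sharp inequality for the Wiener norm of rational functions is studied in~\cite{ABZ}.

The definition of $\Phi_X$ places no restriction on $\|T\|$. The next example shows that the exponent $3/2$ in Theorem~\ref{thm:hilbert} is not an effect of large norms.

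\begin{example}
Let $N=4^m$ with $m\ge1$, and put
\[
a_n=\begin{cases}
2^{|n|}&\text{for }n\le m,\\
2^m&\text{for }m\le n\le m+N,\\
2^{2m+N-n}&\text{for }n\ge m+N.
\end{cases}
\]
On $l_2(\Z)$, define $Ae_{n-1}=(a_n/a_{n-1})e_n$ and $T=A^*$. Then $\|T^{\pm1}\|\le2$ and $r(T)=1/2$. The nonzero matrix entries of $(I-\lambda A)^{-1}$ are $\lambda^{n-k}a_n/a_k$, $n\ge k$. By the discrete weighted Hardy inequality,
\[
\mu(T)^2\le4\sup_{j\in\Z}\Bigl(\sum_{n\ge j}a_n^2\Bigr)\Bigl(\sum_{k\le j}a_k^{-2}\Bigr)\lesssim N^2.
\]
On the other hand, Proposition~\ref{prop:dual} below gives $\Sh(T)\ge\sum_{n\ge0}\|A^ne_0\|\ge N^{3/2}$.
\end{example}

Sec.~\ref{sec:prelim} contains a dual formula for the shadowing constant and several auxiliary estimates. The results stated above are proved in Sec.~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

For an operator $U$ on a Banach space $E$, let $\beta(U)$ be the infimum of all $C>0$ such that every $z\in E$ has a preimage of norm at most $C\|z\|$. We use the standard duality between the surjectivity and injectivity moduli.

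\begin{proposition}[{\cite[Chap.~II, Par.~9]{Mul}}]\label{prop:moduli}
If $U\in L(E)$, then
\[
1/\beta(U)=\inf\{\,\|U'y\|:y\in E',\ \|y\|=1\,\}.
\]
\end{proposition}

In particular,
\begin{equation}\label{eq:mudual}
1/\mu(T)=\min_{\lambda\in\T}\ \inf_{\|y\|=1}\|(I-\lambda T')y\|.
\end{equation}
The minimum exists because the inner infimum is continuous in $\lambda$. By the open mapping theorem, $\mu(T)$ is therefore finite exactly when $\sigma_s(T)\cap\T=\emptyset$.

Let $l_1(X)$, $c_0(X)$ and $l_\infty(X)$ be the usual spaces of $X$-valued sequences indexed by $\Z$. For $T\in GL(X)$, define $\mathcal S$ on $l_\infty(X)$ and $\mathcal B$ on $l_1(X')$ by
\[
(\mathcal Sx)_n=x_n-Tx_{n-1},\qquad(\mathcal By)_n=y_n-T'y_{n-1}.
\]
The next proposition is a version of \cite[Proposition~2.3]{Pit} which keeps track of the constant and holds in all Banach spaces. In a Hilbert space, we identify $X'$ with $X$ and replace $T'$ by $T^*$ in~\eqref{eq:mudual} and in the next two propositions.

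\begin{proposition}\label{prop:dual}
Let $T\in GL(X)$. Then $\Sh(T)$ is the infimum of all $K$ such that
\begin{equation}\label{eq:dual}
\|y\|_1\le K\|\mathcal By\|_1
\end{equation}
for all $y\in l_1(X')$, or equivalently, for all finitely supported $y$.
\end{proposition}

\begin{proof}
Since $T$ is invertible, every bounded sequence is the error sequence of some pseudotrajectory. Two sequences have the same errors if and only if they differ by a trajectory. Hence $\Sh(T)=\beta(\mathcal S)$.

Let $K_0$ be the infimum in the statement. For the pairing $[y,x]=\sum_ny_{-n}(x_n)$, we have $[y,\mathcal Sx]=[\mathcal By,x]$ whenever $y\in l_1(X')$ and $x\in l_\infty(X)$. This gives $K_0\le\beta(\mathcal S)$. The same pairing identifies $c_0(X)'$ with $l_1(X')$, so Proposition~\ref{prop:moduli} gives $K_0=\beta(\mathcal S|_{c_0(X)})$.

Suppose that $K_0<K<\infty$ and $\|z\|_\infty\le1$. Fix an integer $L>2K$ and put $\tau_k(n)=\max\{0,1-|n-kL|/L\}$, so that $\sum_{k\in\Z}\tau_k=1$. Choose $x^k\in c_0(X)$ with $\|x^k\|_\infty\le K$ and $(\mathcal Sx^k)_n=z_n$ for $|n-kL|\le L$. The sequence $x=\sum_k\tau_kx^k$ satisfies $\|x\|_\infty\le K$ and
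\[
\|(\mathcal Sx)_n-z_n\|=\Bigl\|\sum_k\bigl(\tau_k(n)-\tau_k(n-1)\bigr)x^k_n\Bigr\|\le\frac{2K}{L}.
\]
Repeating the construction for the remainder and summing a geometric series, we obtain $\beta(\mathcal S)\le K/(1-2K/L)$. Let $L\to\infty$ and then $K\to K_0$.
\end{proof}

To obtain~\eqref{eq:easy}, apply~\eqref{eq:dual} to the sequence equal to $\lambda^{-n}y$ for $1\le n\le L$ and to zero elsewhere, divide by $L$, let $L\to\infty$ and use~\eqref{eq:mudual}. The choice $T=(1+1/M)I$ now shows that, in every space,
\begin{equation}\label{eq:trivial}
\Phi_X(M)\ge M.
\end{equation}

\begin{proposition}\label{prop:rank}
Let $S\in L(X)$ have finite rank, and suppose that $r(S)<1$ and $\max_{\lambda\in\T}\|(I-\lambda S)^{-1}\|<M$. Then
\[
\Phi_X(M)\ge\sum_{n\ge0}\|(S')^nf\|\qquad\text{for all }f\in X'\text{ with }\|f\|\le1.
\]
\end{proposition}

\begin{proof}
The spectrum of $S$ is finite. Thus, for small $\epsilon>0$, the operator $T=S+\epsilon I$ is invertible, $r(T)<1$ and $\mu(T)<M$. Apply Proposition~\ref{prop:dual} to $y_n=(T')^nf$ for $n\ge0$ and $y_n=0$ for $n<0$. Then let $\epsilon\to0$ and use Fatou's lemma.
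\end{proof}

We turn to the Sidon constants. For a finitely supported sequence $y$ in a Banach space, write
\[
\|y\|_\T=\max_{\lambda\in\T}\Bigl\|\sum_n\lambda^ny_n\Bigr\|.
\]
Clearly $\|y\|_\T\le\|y\|_1$. The Fej\'er kernel $F_L(\lambda)=\sum_{|n|<L}(1-|n|/L)\lambda^n$ is nonnegative and has mean one. Consequently, the functions $\tau_k$ in the proof of Proposition~\ref{prop:dual} satisfy, for every integer $L\ge1$,
\begin{equation}\label{eq:fejer}
\|\tau_ky\|_\T\le\|y\|_\T.
\end{equation}

\begin{proposition}\label{prop:sidon}
For every Banach space $X$ and all $k,N\ge1$, the following hold.
\begin{enumerate}
\item[(i)] $s_{kN}(X)\le(2k+1)s_N(X)$.
\item[(ii)] $s_N(X)/5\le s_N(X')\le5s_N(X)$.
\item[(iii)] If $\|x_j\|\le1$ and $\varepsilon_j$ are independent random signs, then
\[
\mathbb E\Bigl\|\sum_{j=0}^{N-1}\varepsilon_jx_j\Bigr\|\le10s_N(X).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
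Take $L=\lceil N/2\rceil$. Each $\tau_j$ is supported on at most $N$ consecutive integers, and $\tau_0+\dots+\tau_{2k}=1$ on $[0,kN-1]$. Thus~(i) follows from~\eqref{eq:fejer}.

Let $\omega=e^{2\pi i/N}$, and let $\phi_N(X)$ be the norm of the matrix $(\omega^{jn}/N)_{0\le j,n<N}$ as an operator from $l_\infty^N(X)$ to $l_1^N(X)$. The matrix is symmetric, so $\phi_N(X)=\phi_N(X')$. It recovers the coefficients of a polynomial of degree less than $N$ from its values at the points $\omega^{-j}$, so $s_N(X)\le\phi_N(X)$.

Conversely, let $\|x_j\|\le1$ and $\tilde x_n=N^{-1}\sum_j\omega^{jn}x_j$. For $\lambda\in\T$, the vector
\[
\frac1N\sum_{j=0}^{N-1}F_N(\lambda\omega^j)x_j=\sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)\lambda^n\tilde x_n
\]
is a convex combination of the $x_j$. Since $\tilde x_{n-N}=\tilde x_n$, the norms of the coefficients on the right add up to $\sum_{n=0}^{N-1}\|\tilde x_n\|$. Hence $\phi_N(X)\le s_{2N}(X)\le5s_N(X)$. These estimates, applied to $X$ and $X'$, prove~(ii).

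Finally, the contraction principle gives $\mathbb E\|\sum_j\varepsilon_jx_j\|\le2\,\mathbb E\|\sum_j\omega^{jn}\varepsilon_jx_j\|$ for every $n$. The average of the right-hand side over $0\le n<N$ is at most $2\phi_N(X)$, which proves~(iii).
\end{proof}

We shall use two elementary facts. First,
\begin{equation}\label{eq:chord}
|1-\rho\zeta|\ge\max\{1-\rho,\ |1-\zeta|/2\}\qquad\text{for }0\le\rho\le1,\ \zeta\in\T.
\end{equation}
Second, if $N$ equally spaced points $\zeta_1,\dots,\zeta_N$ of $\T$ are listed in order of increasing distance from $1$, then
\begin{equation}\label{eq:spacing}
|1-\zeta_k|\ge2(k-1)/N.
\end{equation}

Let $N\ge2$ be a power of two. The \emph{Haar basis} $\mathcal H$ of $\C^N$ consists of the constant vector with entries $N^{-1/2}$ and, for each dyadic block of length $2^k\ge2$ in $\{0,\dots,N-1\}$, the vector equal to $2^{-k/2}$ on the first half of the block, to $-2^{-k/2}$ on the second half and to zero elsewhere. It is orthonormal, and
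\begin{equation}\label{eq:haar}
\sum_{h\in\mathcal H}|h_j|\le4\qquad\text{for }0\le j<N.
\end{equation}
The second estimate in the next proposition fails by a factor $\log N$ for the standard basis. This is why we use $\mathcal H$.

\begin{proposition}\label{prop:haar}
Let $\omega=e^{2\pi i/N}$, $\rho=2^{-1/N}$ and $\lambda\in\T$. The vector $m\in\C^N$ with entries $m_j=(1-\lambda\rho\omega^j)^{-1}$ satisfies
\[
\|m\|_2\lesssim N\qquad\text{and}\qquad\sum_{h\in\mathcal H}|\langle m,h\rangle|\lesssim N.
\]
\end{proposition}

\begin{proof}
We have $1-\rho\ge1/(2N)$. By~\eqref{eq:chord} and~\eqref{eq:spacing}, the $k$th largest of the numbers $|m_j|$ is at most $2N/k$. Hence $\|m\|_2\le\|m\|_{4/3}\lesssim N$. This also bounds the coefficient of the constant Haar vector.

Let $t=2^{k-1}$ and $w_j=\max\{|m_j|,|m_{j+t}|\}$, with indices taken modulo $N$. Since $|m_j-m_{j+t}|=\rho|1-\omega^t||m_j||m_{j+t}|$,
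\[
|m_j-m_{j+t}|\le\min\{2w_j,\ 2\pi tw_j^2/N\}\le2(\pi t/N)^{1/3}w_j^{4/3}.
\]
The blocks of length $2^k$ therefore contribute at most
\[
2^{-k/2}\sum_j|m_j-m_{j+t}|\lesssim2^{-k/2}(2^k/N)^{1/3}N^{4/3}=2^{-k/6}N.
\]
Summation over $k$ completes the proof.
\end{proof}

The last proposition is the scalar inequality behind Theorem~\ref{thm:hilbert}. For $M>1$, write $\gamma=1/M$, $\kappa=\kappa(M)$ and
\[
c_i=\gamma^2-(1-r_i)^2=r_i(1+r_i)(1-r_i)^2,\qquad i=1,2,
\]
where the second equality follows from~\eqref{eq:quartic}. Then $\alpha_i=r_i^2/(c_i|1-r_i^2|)$, that is,
\begin{equation}\label{eq:ident}
\frac1{c_1}+\alpha_1=\frac{\alpha_1}{r_1^2},\qquad\frac1{c_2}+\frac{\alpha_2}{r_2^2}=\alpha_2.
\end{equation}
In particular, $\alpha_2\ge1/c_2\ge M^2$. If $M\ge2$, then~\eqref{eq:quartic} gives $r_1>3/5$, and hence
\[
\gamma^2\alpha_1=\frac{r_1}{1-r_1}\cdot\frac{1+r_1+r_1^2}{(1+r_1)^2}\ge\frac32\cdot\frac34>1.
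\]
Thus,
\begin{equation}\label{eq:alphaM}
\sqrt{\alpha_1}\ge M\quad\text{and}\quad\sqrt{\alpha_2}\ge M\qquad\text{for }M\ge2.
\end{equation}
Define $V(q)=\sqrt{\alpha_1q}$ for $q\ge0$ and $V(q)=-\sqrt{\alpha_2|q|}$ for $q\le0$.

\begin{proposition}\label{prop:scalar}
Let $M\ge2$. Suppose that $a,b\ge0$ and $q,q'\in\mathbb R$ satisfy
\begin{equation}\label{eq:step}
q'+\gamma^2a^2\le r^2q+(|1-r|a+rb)^2\qquad\text{for all }r\ge0.
\end{equation}
Then $a+V(q')-V(q)\le\kappa b$.
\end{proposition}

\begin{proof}
Put $x=\sqrt{|q|}$ and $x'=\sqrt{|q'|}$.

\emph{Case 1: $q\le0\le q'$.} For $r=1$, \eqref{eq:step} reads $\gamma^2a^2+x'^2+x^2\le b^2$. By the Cauchy--Schwarz inequality, $a+\sqrt{\alpha_1}x'+\sqrt{\alpha_2}x\le\kappa b$.

\emph{Case 2: $q'\le0\le q$.} Taking $r=1$ and using~\eqref{eq:alphaM}, we get
\[
a\le M(x+x'+b)\le\sqrt{\alpha_1}x+\sqrt{\alpha_2}x'+\kappa b.
\]

\emph{Case 3: $q,q'>0$.} Let $R=(x'^2+\gamma^2a^2)^{1/2}$ and $L=a+\sqrt{\alpha_1}x'$. Then $L\le\kappa R$. By~\eqref{eq:step}, the closed convex set
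\[
\{\,(rx,t):r\ge0,\ t\ge|1-r|a+rb\,\}\subset\mathbb R^2
\]
misses the open disc of radius $R$ about the origin. Hence some unit vector $(\xi,\eta)$ has inner product at least $R$ with every point of this set. The points $(0,a)$ and $(x,b)$ give $\eta a\ge R$ and $\xi x+\eta b\ge R$. Therefore $\theta:=R^2/a^2\in(0,1]$, $\xi^2\le1-\theta$, and
\begin{equation}\label{eq:R}
R\le\sqrt{1-\theta}\,x+b.
\end{equation}
By the Cauchy--Schwarz inequality and~\eqref{eq:ident}, with $s=1-r_1$,
\[
L^2\le\Bigl(\frac1{c_1}+\alpha_1\Bigr)(c_1a^2+x'^2)=\frac{\alpha_1R^2}{r_1^2}\Bigl(1-\frac{s^2}{\theta}\Bigr).
\]
Since $(1-\theta)(1-s^2/\theta)\le(1-s)^2=r_1^2$, it follows that $L\sqrt{1-\theta}\le\sqrt{\alpha_1}R$. Multiplying~\eqref{eq:R} by $L/R$, we obtain $L\le\sqrt{\alpha_1}x+\kappa b$, as required.

\emph{Case 4: $q,q'<0$.} We must show that $a+\sqrt{\alpha_2}x\le\sqrt{\alpha_2}x'+\kappa b$. For $r=1$, \eqref{eq:step} reads
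\begin{equation}\label{eq:r1}
\gamma^2a^2+x^2\le x'^2+b^2.
\end{equation}
If $x\le b$, then $a\le Mx'+M\sqrt{b^2-x^2}$. The assertion follows from~\eqref{eq:alphaM} and the inequality $M\sqrt{b^2-x^2}+\sqrt{\alpha_2}x\le\kappa b$.

Suppose that $t:=x-b>0$, and let $s=r_2-1$. We claim that
\[
c_2a^2+r_2^2t^2\le x'^2.
\]
If $r_2t\le sa$, the left-hand side is at most $\gamma^2a^2$, and the claim follows from~\eqref{eq:r1}. If $r_2t>sa$, then~\eqref{eq:step} with $r=r_2$ gives
\[
x'^2\ge\gamma^2a^2+(r_2t+r_2b)^2-(sa+r_2b)^2\ge\gamma^2a^2+r_2^2t^2-s^2a^2,
\]
which is the claim. The Cauchy--Schwarz inequality and~\eqref{eq:ident} now yield $a+\sqrt{\alpha_2}t\le\sqrt{\alpha_2}x'$. It remains to add $\sqrt{\alpha_2}b\le\kappa b$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
\emph{Upper bound.} We use a storage function in the sense of Willems~\cite{Wil}. Let $\mu(T)\le M$ and $A=T^*$, and let $y$ be a finitely supported sequence in $X$. For a real sequence $w$, put
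\[
E_k(w)=\|w_ky_k-w_{k-1}Ay_{k-1}\|^2-\gamma^2w_k^2\|y_k\|^2.
\]
By~\eqref{eq:mudual} and Parseval's identity for $\sum_k\lambda^kw_ky_k$, we have $\sum_kE_k(w)\ge0$. Define
\[
q_n=\inf\Bigl\{\,\sum_{k\le n}E_k(w):w_n=1\,\Bigr\}.
\]
Setting $w_k=0$ for $k>n$ shows that $q_n\ge-\|Ay_n\|^2$. The sequence $w$ supported at $n$ shows that $q_n\le\|y_n\|^2$. Thus $q_n$ is finite, and it vanishes for large $|n|$.

Let $r\ge0$. Given $w$ with $w_{n-1}=1$, multiply its terms of index less than $n$ by $r$ and replace $w_n$ by $1$. Taking the infimum over $w$, we find that
\[
q_n\le r^2q_{n-1}+\|y_n-rAy_{n-1}\|^2-\gamma^2\|y_n\|^2.
\]
Since $y_n-rAy_{n-1}=(1-r)y_n+r(\mathcal By)_n$, Proposition~\ref{prop:scalar} applies and gives
\[
\|y_n\|+V(q_n)-V(q_{n-1})\le\kappa\|(\mathcal By)_n\|.
\]
Summing over $n$, we get $\|y\|_1\le\kappa\|\mathcal By\|_1$. By Proposition~\ref{prop:dual}, $\Sh(T)\le\kappa$.

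\emph{Lower bound.} Since $\kappa$ is continuous, it is enough to prove that $\Phi_X(M')\ge\kappa(M)$ whenever $M'>M>1$. We may assume that $X$ is separable, because an example can be extended by $2I$ on an orthogonal complement. Let $\{e_n,f_n:n\in\Z\}$ be an orthonormal basis of $X$. Define
\[
a_n=\begin{cases}
r_1^{2n}/c_1,&n\ge1,\\
M^2,&n=0,\\
r_2^{2n+2}/c_2,&n\le-1,
\end{cases}
\qquad
q_n=\begin{cases}
\alpha_1r_1^{4n},&n\ge0,\\
-\alpha_2r_2^{4n+4},&n\le-1.
\end{cases}
\]
Then $\sum_na_n=\alpha_1+M^2+\alpha_2=\kappa^2$.

Let $n\ne0$, and write $r=r_1$ if $n>0$ and $r=r_2$ if $n<0$. Direct substitution gives
\[
q_{n-1}=\frac{1-r}{r}a_n^2,\qquad q_n=(1-r)r^3a_n^2=(1-r-\gamma^2)a_n^2.
\]
Hence, for $w,w'\in\C$,
\begin{equation}\label{eq:local}
a_n^2|w-w'|^2-\gamma^2a_n^2|w|^2\ge q_n|w|^2-q_{n-1}|w'|^2,
\end{equation}
because the difference of the two sides is $a_n^2|rw-w'|^2/r$.

To treat $n=0$, note that
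\[
\gamma^4\alpha_1=r_1(1-r_1^3)\frac{1+r_1+r_1^2}{(1+r_1)^2}<r_1<1-\gamma^2,
\]
so $M^4-M^2-\alpha_1>0$. We can therefore choose linearly independent vectors $u,v$ in the span of $e_0,f_0$ such that, for all $w,w'\in\C$,
\[
\|wu-w'v\|^2=(M^2+\alpha_1)|w|^2+\alpha_2|w'|^2+(M^4-M^2-\alpha_1)|w-w'|^2.
\]
Here $\|u\|=a_0$, so we may take $u=a_0e_0$. Moreover, $\|u-v\|=\kappa$ and
\begin{equation}\label{eq:local0}
\|wu-w'v\|^2-\gamma^2a_0^2|w|^2\ge q_0|w|^2-q_{-1}|w'|^2.
\end{equation}

For $L>1$, define $A\in L(X)$ by
\[
Ae_{n-1}=\begin{cases}
(a_n/a_{n-1})e_n,&n\ne0,\\
v/a_{-1},&n=0,
\end{cases}
\qquad
Af_{n-1}=\begin{cases}
Lf_n,&n\ge1,\\
e_0/L,&n=0,\\
f_n/L,&n\le-1.
\end{cases}
\]
This operator maps the span of $e_{n-1},f_{n-1}$ bijectively onto that of $e_n,f_n$, and only finitely many different matrices occur. So $T=A^*$ is invertible. For $y_n=a_ne_n$, the only nonzero term of $\mathcal By$ is $(\mathcal By)_0=u-v$. By Proposition~\ref{prop:dual},
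\[
\Sh(T)\ge\kappa^2/\kappa=\kappa.
\]

It remains to estimate $\mu(T)$. Let $A_0$ vanish on the vectors $f_n$ with $n<0$ and agree with $A$ on the other basis vectors, so that $\|A-A_0\|=1/L$. Fix $\lambda\in\T$. For a finite sum $\xi^e=\sum_n\lambda^nw_na_ne_n$, we have
\[
\|(I-\lambda A_0)\xi^e\|^2=\|w_0u-w_{-1}v\|^2+\sum_{n\ne0}a_n^2|w_n-w_{n-1}|^2\ge\gamma^2\|\xi^e\|^2,
\]
since the right-hand sides of~\eqref{eq:local} and~\eqref{eq:local0} telescope. This inequality extends to the closed span of the $e_n$.

Write an arbitrary $\xi\in X$ as $\xi^e+\xi^++\xi^-$, with components in the closed spans of $\{e_n\}$, $\{f_n:n\ge0\}$ and $\{f_n:n<0\}$. Let $\delta=\|(I-\lambda A_0)\xi\|$. Projecting $(I-\lambda A_0)\xi$ onto the closed span of $\{f_n:n\ge1\}$, we get $\delta\ge(L-1)\|\xi^+\|$. Projecting onto the orthogonal complement, and using that $(I-\lambda A_0)\xi^e\perp\xi^-$ and $\gamma<1$, we get
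\[
\delta\ge\gamma\|\xi^e+\xi^-\|-\|\xi^+\|\ge\gamma\|\xi\|-2\|\xi^+\|.
\]
These two inequalities and~\eqref{eq:mudual} give
\[
\frac1{\mu(T)}\ge\gamma\,\frac{L-1}{L+1}-\frac1L.
\]
Thus $\mu(T)\le M'$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banach}]
\emph{Upper bound.} We localize by a slowly varying partition of unity, as in Sj\"ostrand's proof of Wiener's lemma~\cite{Sjo}. The pieces are measured in the norm $\|\cdot\|_\T$, so that the Sidon constant enters only once.

Let $\mu(T)\le M$ and $L=16\lceil M\rceil$. With $\tau_k(n)=\max\{0,1-|n-kL|/L\}$ as before, put
\[
\chi_k(n)=\frac1L\sum_{j=0}^{L-1}\tau_k(n-j).
\]
Then $\chi_k\ge0$, $\sum_k\chi_k=1$, and $\chi_k$ is supported in $[kL-L+1,\,kL+2L-2]$. Let $y$ be a finitely supported sequence in $X'$, and set $z=\mathcal By$ and $U=\sum_k\|\chi_ky\|_\T<\infty$. We have
\[
\bigl(\mathcal B(\chi_ky)\bigr)_n=\chi_k(n-1)z_n+\frac{\tau_k(n)-\tau_{k+1}(n)}L\,y_n.
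\]
By~\eqref{eq:mudual}, $\|\chi_ky\|_\T\le M\|\mathcal B(\chi_ky)\|_\T$. Summation over $k$ yields
\[
U\le M\|z\|_1+\frac{2M}L\sum_k\|\tau_ky\|_\T.
\]
Since $\tau_k\chi_l=0$ unless $k-2\le l\le k+1$, inequality~\eqref{eq:fejer} shows that the last sum is at most $4U$. Hence $U\le2M\|z\|_1$, and
\[
\|y\|_1=\sum_k\|\chi_ky\|_1\le s_{3L}(X')U\le2Ms_{3L}(X')\|\mathcal By\|_1.
\]
Propositions~\ref{prop:dual} and~\ref{prop:sidon} give $\Sh(T)\lesssim Ms_{\lceil M\rceil}(X)$.

\emph{Lower bound.} Let $X$ be infinite-dimensional and let $N\ge2$ be a power of two. Choose a polynomial $p(\lambda)=\sum_{n=0}^{N-1}\lambda^ny_n$ with coefficients in $X'$ such that
\[
\max_{\lambda\in\T}\|p(\lambda)\|\le1,\qquad\sum_{n=0}^{N-1}\|y_n\|\ge\tfrac12s_N(X').
\]
We will build $p$ into the resolvent of a finite rank operator.

The subspace $X_0=\bigcap_n\ker y_n$ is infinite-dimensional. By the complex version of Dvoretzky's theorem~\cite{Mil}, there is a linear map $J$ from the Euclidean space $\C^N\oplus\C$ into $X_0$ such that $\|\zeta\|\le\|J\zeta\|\le2\|\zeta\|$ for all $\zeta$. On the range of $J$, the functionals
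\[
J(\xi,t)\mapsto t\qquad\text{and}\qquad J(\xi,t)\mapsto\langle\xi,h\rangle,\quad h\in\mathcal H,
\]
have norm at most one. Extend them to functionals $f$ and $f_h$ on $X$ of norm at most one, and put $Px=\sum_{h\in\mathcal H}f_h(x)h$. Then $PJ(\xi,t)=\xi$, and $\|Px\|_\infty\le4\|x\|$ by~\eqref{eq:haar}.

With $\omega$ and $\rho$ as in Proposition~\ref{prop:haar}, define
\[
D=\operatorname{diag}(\rho\omega^j)_{0\le j<N},\qquad
Qx=\bigl(p(\omega^{-j})(x)\bigr)_{0\le j<N},\qquad
\ell(\xi)=\sum_{j=0}^{N-1}\xi_j.
\]
Then $QJ=0$, $\|Qx\|_\infty\le\|x\|$, and
\begin{equation}\label{eq:output}
\ell(D^nQx)=N\rho^ny_{n\bmod N}(x)\qquad\text{for }n\ge0.
\end{equation}
For either choice of sign, let $W_\pm=DP\pm Q$ and
\[
S_\pm x=J\bigl(W_\pm x,\ \ell(Px)\bigr).
\]
We have $PS_\pm=W_\pm$ and $W_\pm S_\pm=DW_\pm$. Therefore,
\begin{equation}\label{eq:powers}
S_\pm^{n+2}x=J\bigl(D^{n+1}W_\pm x,\ \ell(D^nW_\pm x)\bigr)\qquad\text{for }n\ge0.
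\end{equation}
In particular, $r(S_\pm)\le\rho<1$. Let $\lambda\in\T$ and $R=(I-\lambda D)^{-1}=\operatorname{diag}(m_j)$. Summing the Neumann series, we obtain
\[
(I-\lambda S_\pm)^{-1}x=x+J\bigl(\lambda RW_\pm x,\ \lambda\ell(RPx)\pm\lambda^2\ell(RQx)\bigr).
\]
Suppose that $\|x\|\le1$. By Proposition~\ref{prop:haar},
\[
\|RW_\pm x\|_2\le5\|m\|_2\lesssim N,\qquad
|\ell(RPx)|\le\sum_{h\in\mathcal H}|\langle m,h\rangle|\lesssim N.
\]
By~\eqref{eq:output} and the maximum principle,
\[
|\ell(RQx)|=\frac{N|p(\lambda\rho)(x)|}{|1-\lambda^N/2|}\le2N.
\]
Hence $\max_{\lambda\in\T}\|(I-\lambda S_\pm)^{-1}\|<C_0N$ with an absolute constant $C_0\ge1$.

By~\eqref{eq:output} and~\eqref{eq:powers},
\[
(S_+')^{n+2}f-(S_-')^{n+2}f=2N\rho^ny_n\qquad\text{for }0\le n<N,
\]
and here $\rho^n\ge1/2$. Thus, for at least one of the two signs,
\[
\sum_{n\ge0}\|(S_\pm')^nf\|\ge\tfrac14Ns_N(X').
\]
By Proposition~\ref{prop:rank}, $\Phi_X(M)\ge Ns_N(X')/4$ whenever $M\ge C_0N$.

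If $M\ge2C_0$, take the largest power of two $N\le M/C_0$. Then $N\asymp M$, and Proposition~\ref{prop:sidon} gives $s_N(X')\asymp s_{\lceil M\rceil}(X)$, so the lower bound follows. If $M<2C_0$, then $s_{\lceil M\rceil}(X)\lesssim1$ and it follows from~\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
By Theorem~\ref{thm:banach}, we need only estimate $s_N(X)$. For the standard facts on type, cotype and Fourier type used below, see~\cite{HNVW}.

(i) We have $s_N(X)\le N$. Dvoretzky's theorem and Proposition~\ref{prop:sidon}(iii) give $s_N(X)\gtrsim\sqrt N$.

(ii) If $X$ is isomorphic to a Hilbert space, then $s_N(X)=O(\sqrt N)$ by Parseval's identity. Conversely, suppose that $s_N(X)=O(\sqrt N)$. By Proposition~\ref{prop:sidon}(ii) and~(iii), both $X$ and $X'$ satisfy the type~$2$ inequality for vectors of equal norm. This is known to imply type~$2$ (see~\cite{Jam}). Since $X'$ has type~$2$, $X$ has cotype~$2$. By Kwapie\'n's theorem~\cite{Kwa}, a space of type~$2$ and cotype~$2$ is isomorphic to a Hilbert space.

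(iii) If $X$ has nontrivial type, then by Bourgain's theorem~\cite{Bou} it has Fourier type $t$ for some $t\in(1,2]$. This means that, with $1/t+1/t'=1$ and some constant $C$, all finite sums satisfy
\begin{equation}\label{eq:HY}
\Bigl(\sum_n\|x_n\|^{t'}\Bigr)^{1/t'}\le C\Bigl\|\sum_n\lambda^nx_n\Bigr\|_{L^t(\T;X)}.
\end{equation}
H\"older's inequality gives $s_N(X)\le CN^{1/t}$. If $X$ has no nontrivial type, then by Pisier's theorem there are, for every $N$, unit vectors $x_0,\dots,x_{N-1}$ with $\|\sum_j\pm x_j\|\ge N/2$ for all choices of signs. Proposition~\ref{prop:sidon}(iii) gives $s_N(X)\ge N/20$.

(iv) The space $X$ contains $l_p^N$ isometrically. Applying the definition of $s_N(X)$ and Proposition~\ref{prop:sidon}(iii) to the unit vector basis, we get $s_N(X)\gtrsim\max\{N^{1-1/p},N^{1/p}\}$. For $1<p<\infty$, the reverse estimate holds because $L^p$ satisfies~\eqref{eq:HY} with $t=\min\{p,p'\}$ and $C=1$. For $p=1$ and $p=\infty$, it is the bound $s_N(X)\le N$.
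\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\emph{Upper bound.} Let $T\in GL(\C^d)$, $\mu(T)\le M$ and $A=T^*$. For $\lambda\in\T$, the inverse $(I-\lambda A)^{-1}=\sum_{n\in\Z}\lambda^nG_n$ exists and has norm at most $M$. Every finitely supported sequence $y$ is the convolution of $(G_n)$ with $\mathcal By$. By Proposition~\ref{prop:dual}, it therefore suffices to bound $\sum_n\|g_n\|$, where $g_n=G_nx$ and $\|x\|=1$.

Consider the Hankel matrices $(g_{j+k})_{j,k\ge0}$ and $(g_{-1-j-k})_{j,k\ge0}$ as operators from scalar $l_2$ to $\C^d$-valued $l_2$. They are submatrices of the operator of convolution with $(g_n)$, so their norms are at most $M$. Since $g_n=Ag_{n-1}$ for $n\ne0$ and $A$ is invertible, a sequence in the range of either matrix is determined by its first term. Thus both have rank at most $d$, trace norm at most $dM$ and Hilbert--Schmidt norm at most $\sqrt dM$. The trace norm dominates the sum of the norms of the entries on any one diagonal. Using two adjacent diagonals of each matrix, and then the Hilbert--Schmidt norms, we obtain
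\begin{equation}\label{eq:hankel}
\sum_n\|g_n\|\le4dM,\qquad\sum_n|n|\,\|g_n\|^2\le2dM^2.
\end{equation}

It remains to prove that $\Sh(T)\lesssim M\sqrt{d\log(1+M/d)}$. If $M\le d$, this follows from $\Sh(T)\le\kappa(2M)\lesssim M^{3/2}$. Let $M>d$. If $\bigl|\log|\lambda|\bigr|\le1/(4M)$, then $\lambda^{-1}$ lies within distance $1/(2M)$ of $\T$. Hence $\|(\lambda^{-1}I-A)^{-1}\|\le2M$ and $\|(I-\lambda A)^{-1}\|\le3M$. Parseval's identity on the two boundary circles of this annulus gives
\[
\sum_ne^{|n|/(2M)}\|g_n\|^2\le18M^2.
\]
Combining this with~\eqref{eq:hankel} and the Cauchy--Schwarz inequality, we get
\[
\Bigl(\sum_n\|g_n\|\Bigr)^2\le20\,dM^2\sum_n\frac1{|n|+de^{|n|/(2M)}}.
\]
Put $L=2M\log(M/d)$. The terms with $|n|\le L$ contribute at most $1+2\log(1+L/d)$ to the last sum, and the remaining terms contribute $\lesssim(M/d)e^{-L/(2M)}=1$. So the sum is $\lesssim\log(1+M/d)$, as required.

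\emph{Lower bound.} Let $k,\nu$ be positive integers with $m:=k\nu\le d-1$, and let $N\ge2^km$ be real. Choose $\delta_1,\dots,\delta_m$ so that each of the values $2^{-l}/m$, $1\le l\le k$, occurs $\nu$ times. Put
\[
\Lambda=\operatorname{diag}\bigl((1-\delta_j)e^{2\pi ij/m}\bigr)_{1\le j\le m},\qquad v=(N\delta_j)_{1\le j\le m}.
\]
Define $A(\xi,t)=(\Lambda\xi+tv,0)$ on $\C^m\oplus\C$, and let $A=0$ on the orthogonal complement in $\C^d$. Then $r(A)<1$ and, for $\lambda\in\T$,
\[
(I-\lambda A)^{-1}(\xi,t)=\bigl((I-\lambda\Lambda)^{-1}(\xi+\lambda tv),\ t\bigr).
\]
We have $\|(I-\lambda\Lambda)^{-1}\|\le2^km\le N$. By~\eqref{eq:chord} and~\eqref{eq:spacing}, the $j$th largest coordinate of $(I-\lambda\Lambda)^{-1}v$ has modulus at most $2N/j$. Hence $\max_{\lambda\in\T}\|(I-\lambda A)^{-1}\|<C_1N$ with an absolute constant $C_1\ge1$.

For $\delta=2^{-l}/m$, each of the $1/(2\delta)$ integers $n\in(1/(2\delta),1/\delta]$ satisfies
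\[
\|A^{n+1}(0,1)\|=\|\Lambda^nv\|\ge N\delta\sqrt\nu\,(1-\delta)^{1/\delta}\ge\tfrac14N\delta\sqrt\nu.
\]
These ranges of $n$ are disjoint for $l=1,\dots,k$. Proposition~\ref{prop:rank}, applied to $S=A^*$, gives
\begin{equation}\label{eq:findim}
\Phi_{\C^d}(C_1N)\ge\tfrac18Nk\sqrt\nu.
\end{equation}

If $d=1$ or $M<2C_1$, the required lower bound follows from~\eqref{eq:trivial}. Otherwise, take
\[
N=M/C_1,\qquad m_0=\min\{d-1,\lfloor N/2\rfloor\},\qquad k=\min\{m_0,\lfloor\log_2(N/m_0)\rfloor\}
\]
and $\nu=\lfloor m_0/k\rfloor$. These parameters are admissible, and $k^2\nu\ge km_0/2$. If $m_0=d-1$, then $km_0\gtrsim\min\{d^2,\,d\log(1+M/d)\}$. If $m_0=\lfloor N/2\rfloor$, then $km_0\gtrsim M\ge d\log(1+M/d)$. In both cases, \eqref{eq:findim} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} B. Auxemery, A. Borichev and R. Zarouf, \emph{Asymptotic sharpness of a Nikolskii type inequality for rational functions in the Wiener algebra}, arXiv:2603.03908.

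\bibitem{Bas} A. G. Baskakov, \emph{Estimates for the Green's function and parameters of exponential dichotomy of a hyperbolic operator semigroup and linear relations}, Sb. Math. \textbf{206} (2015), 1049--1086.

\bibitem{BB} N. C. Bernardes Jr. and A. Bonilla, \emph{Shadowing property for linear operators on Banach spaces}, arXiv:2611.24907.

\bibitem{Bou} J. Bourgain, \emph{Vector-valued Hausdorff--Young inequalities and applications}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1317, Springer, 1988, 239--249.

\bibitem{BD} S. Boyd and J. Doyle, \emph{Comparison of peak and RMS gains for discrete-time systems}, Systems Control Lett. \textbf{9} (1987), 1--6.

\bibitem{DP} D. Dragi\v cevi\'c and M. Pituk, paper on the spectral characterization of shadowing in Banach spaces; its Theorem~2.2 is cited here as restated in \cite[Theorem~1]{Pit2} and \cite[Theorem~2]{BB}.

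\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Improving semi-groups bounds with resolvent estimates}, arXiv:2103.06792.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces}, Vols.~I and~II, Springer, 2016 and 2017.

\bibitem{Jam} R. C. James, \emph{Nonreflexive spaces of type 2}, Israel J. Math. \textbf{30} (1978), 1--13.

\bibitem{Kwa} S. Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

\bibitem{MNST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos, \emph{On generalized hyperbolicity, stability, and shadowing for linear operators}, arXiv:2608.17021.

\bibitem{Mil} V. D. Milman, \emph{A new proof of A. Dvoretzky's theorem on cross-sections of convex bodies}, Funct. Anal. Appl. \textbf{5} (1971), 288--295.

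\bibitem{Mul} V. M\"uller, \emph{Spectral Theory of Linear Operators and Spectral Systems in Banach Algebras}, 2nd ed., Birkh\"auser, 2007.

\bibitem{Pil} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem{Pit} M. Pituk, \emph{Spectral characterization of shadowing for linear operators on Hilbert spaces}, arXiv preprint, November 2025.

\bibitem{Pit2} M. Pituk, \emph{Resolving the generalized hyperbolicity conjecture for shadowing}, arXiv:2608.19499.

\bibitem{Sjo} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp.~IV, \'Ecole Polytechnique, 1995.

\bibitem{Wil} J. C. Willems, \emph{Dissipative dynamical systems. Part I: General theory}, Arch. Rational Mech. Anal. \textbf{45} (1972), 321--351.

\end{thebibliography}

\end{document}
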